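\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Mc}{\texttt{McORA}}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\bu}{\beta^{\circ}}
\newcommand{\bg}{\beta^{*}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\paragraph}[1]{\smallskip\noindent\textbf{#1.}}

\title{Tight Group Fairness Guarantees for\\ Online Allocation with Multi-Class Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online division of one resource among agents from $K$ classes, where valuations in class $j$ lie in $[1,\theta_j]$ and the goal is to approximate the optimal $\gamma$-fair welfare of the classes within a factor $\beta$. Zargari, Nekouyan Jazi, Sun and Tan introduced this problem and analyzed the order-optimality of a threshold algorithm for $K=2$. We determine the optimal $\beta$ up to an absolute constant for every $K$, every $\gamma$ and all $\theta_1,\dots,\theta_K$, with and without rate limits. In the model of their analysis we obtain sharper results. If all $\theta_j$ equal $\theta$ and $\gamma\le1$, the optimum is exactly $1+\ln\theta$, whereas their guarantee for $\gamma<1$ grows like $K\ln\theta$. We also find the exact optimum for Nash welfare and for max-min fairness, and the leading term for every other $\gamma$. Finally, we address their open question on the trade-off between fairness and efficiency. We determine the Pareto frontier exactly for max-min fairness, and up to a factor $1+o(1)$, as the valuation ranges grow, for every $\gamma\ge1$.
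\end{abstract}

\section{Introduction}
This paper concerns \textit{Multi-class Online Resource Allocation} (\Mc), proposed by Zargari et al.~\cite{ZNST}. Agents arrive one at a time and ask for part of a fixed budget. Each belongs to one of $K$ classes, and the allocation should be fair to the classes. Caches serving several languages and data centers serving several customers are typical examples.

The most general fairness notion in \cite{ZNST} is $(\gamma,\beta)$-fairness. It asks for a $\beta$-approximation of a welfare function that moves from total utility ($\gamma=0$) through Nash welfare ($\gamma=1$) to max-min fairness ($\gamma=\infty$). It is also the notion left unresolved there. The algorithm in \cite[Theorem 7]{ZNST} gives each class its own threshold function. The lower bound in \cite[Theorem 8]{ZNST} is the value of an optimization problem without a known solution, and the two are compared only for $K=2$ \cite[Corollary 1]{ZNST}. The optimal trade-off with efficiency is posed as an open problem. We therefore ask:
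\begin{center}
\textit{What is the best fairness guarantee for an arbitrary number of classes?\\ How much efficiency must be given up to obtain it?}
\end{center}

\subsection{Our Contributions and Techniques}
\textbf{Exact guarantees.} For $\gamma<1$ we replace separate thresholds by an algorithm that tracks the offline welfare. With a common valuation range $[1,\theta]$ it achieves the optimal guarantee $1+\ln\theta$, so additional classes cost nothing. This improves \cite{ZNST} by a factor that tends to $K$ as $\theta$ grows. We also obtain the exact optimum at $\gamma=1$ and $\gamma=\infty$, and additive estimates for all other $\gamma$ (Theorem~\ref{thm:exact}).

\textbf{Tight guarantees for all parameters.} We give explicit expressions that match the optimal guarantee up to a constant independent of $K$, $\gamma$ and $\theta_1,\dots,\theta_K$ (Theorems~\ref{thm:const} and~\ref{thm:rate}). They cover the transition near $\gamma=1$, where the earlier guarantee can be off by an unbounded factor. They also cover rate limits and absent classes, which change the answer for $\gamma<1$.

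\textbf{The efficiency-fairness frontier.} For $\gamma\ge1$, the range considered in \cite{ZNST}, we characterize the frontier up to lower-order terms, and exactly at $\gamma=\infty$ (Theorem~\ref{thm:pareto}).

Nearly all our lower bounds come from one accounting identity and H\"older's inequality, applied along suitable paths of rising valuations. The main new ingredients in the upper bounds are a potential function related to Hardy's inequality and a nested family of shared thresholds.

\section{Related Work}
\textbf{Online allocation without fairness guarantees.} The case $\gamma=0$ is the online knapsack problem, with optimal ratio $1+\ln\theta_K$ \cite{ZCL}. Rising-price instances and the idea of buying just enough to keep a target ratio go back to one-way trading \cite{EFKT}. Lin et al.~\cite{Lin} developed the latter idea into the CR-Pursuit framework, and Algorithm~\ref{alg:pursuit} is a multi-class algorithm of this kind.

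\textbf{Fairness among offline agents.} Online power-mean welfare has been studied when goods arrive and the recipients are fixed \cite{BKM,HLSW,Patton}. Those models have neither a single shared budget nor the valuation ranges that govern our bounds.

\textbf{Fairness among online agents.} The closest work is \cite{ZNST}. We take from it the model, the formula for the offline optimum, the use of utilization functions, and the combination of local and global thresholds. The upper bounds in Theorem~\ref{thm:exact}(b) and (c) are also theirs. The follow-up paper \cite{ZNHST} treats indivisible units and overlapping classes under quantity-based and proportional fairness, and does not consider $(\gamma,\beta)$-fairness.

\section{Problem Formulation and Preliminaries}\label{sec:prelim}
\subsection{Problem Formulation}
We normalize the budget to $1$. Each agent reveals a class $j\in[K]$, a valuation $v\in[1,\theta_j]$ and a rate limit $r$, and is irrevocably given an amount $x\in[0,r]$. This adds $vx$ to the utility $U_j$ of its class. The number of agents is unknown. We assume $\theta_1\le\dots\le\theta_K$ and write
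\[
L_j=\ln\theta_j,\qquad \alpha_j=1+L_j,\qquad p=1-\gamma,\qquad q=p/\gamma,\qquad \eps=|q|,
\]
with $q=-1$ for $\gamma=\infty$. We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Also $\ln^+u=\max\{0,\ln u\}$.

\subsection{Assumptions and Performance Metrics}
Let $M(U)=(\frac1K\sum_jU_j^p)^{1/p}$. This is the geometric mean for $\gamma=1$ and the minimum for $\gamma=\infty$. For $\gamma\geq1$ it is $0$ if some $U_j$ is $0$.

\begin{definition}[\cite{ZNST}]
An algorithm is \emph{$(\gamma,\beta)$-fair} if its allocation $\mathbf x$ satisfies $M(U(\mathbf w))\le\beta M(U(\mathbf x))$ for every feasible $\mathbf w$. It is \emph{$\alpha$-competitive} if $\sum_jU_j(\mathbf w)\le\alpha\sum_jU_j(\mathbf x)$ for every feasible $\mathbf w$.
\end{definition}

\begin{definition}
An instance is \emph{uncapped} if all rate limits equal $1$ and every class appears. Let $\bu$ and $\bg$ be the infima of the guarantees $\beta$ achievable on uncapped instances and on all instances, respectively. Thus $\bu\le\bg$.
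\end{definition}

The problem in \cite{ZNST} is stated for all instances, while the proof of its $(\gamma,\beta)$ guarantee treats uncapped ones. We study both. Since $M$ is concave, a randomized algorithm can be replaced by its expected allocation, so we consider deterministic algorithms only.

The \emph{record} $v_j$ of class $j$ is its highest valuation so far. Put
\[
X_j=v_j^q,\qquad S=\sum\nolimits_jX_j,\qquad \pi_j=X_j/S,\qquad S_\theta=\sum\nolimits_j\theta_j^q .
\]
On an uncapped instance, H\"older's inequality shows that the offline optimum gives $\pi_j$ to the best agent of class $j$. Call its welfare $\OPT(v)$. For $\gamma\ne1$ we have $\OPT(v)=K^{-1/p}S^{1/q}$, and for finite $\gamma$ the optimal utilities satisfy $\sum_jU_j^p=S^\gamma$.

It is convenient to rescale. An algorithm is \emph{fair with budget $b$} if it hands out at most $b$ and achieves $M(U)\ge\OPT(v)$. Dividing its allocations by $b$ gives a $(\gamma,b)$-fair algorithm, and conversely.

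\subsection{Target Functions}
Let $T:[1,\theta_j]\to[0,\infty)$ be continuous and nondecreasing. The \emph{target rule} $T$ sells to each record-setting agent of class $j$ just enough to bring the utility produced by the rule up to $T(v_j)$. For a \emph{position} $\xi\in[0,\alpha_j]$ let $v_j(\xi)=\min\{e^\xi,\theta_j\}$. Integration by parts shows that the rule uses at most
\begin{equation}\label{eq:cost}
T(1)+\int_1^{\theta_j}\frac{dT(v)}{v}=\int_0^{\alpha_j}\frac{T(v_j(\xi))}{v_j(\xi)}\,d\xi .
\end{equation}
A rule may also serve a \emph{pool} of classes, following their joint record. When several rules run together, their allocations add up. Target rules are the threshold algorithms of \cite{ZNST}, described through utilities instead of prices.

\section{\Mc{} with $(\gamma,\beta)$-Fairness Guarantees}\label{sec:fair}
\subsection{Exact and Asymptotically Exact Guarantees}
For $\gamma<1$, a gain in one class can compensate for a loss in another. Algorithm~\ref{alg:pursuit} exploits this. With $\tau=K$ and $U^0=1/K$, it credits each increase of the offline objective $S^\gamma$ to the class that caused it.

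\begin{algorithm}[t]
\KwIn{$\gamma\in(0,1)$, a level $\tau\ge K$, an initial utility $U^0$.}
Set $v_j=1$, $Z_j=(U^0)^p$ and $U_j=0$ for all $j$\;
\While{an agent of class $j$ with valuation $v$ arrives}{
$S\leftarrow\sum_iv_i^q$;\quad $v_j\leftarrow\max\{v_j,v\}$;\quad $S'\leftarrow\sum_iv_i^q$\;
$Z_j\leftarrow Z_j+\gamma\int_S^{S'}\max\{u,\tau\}^{-p}\,du$\;
Allocate $(Z_j^{1/p}-U_j)/v$ and set $U_j\leftarrow Z_j^{1/p}$\;}
\caption{Welfare pursuit (before division by the budget)}\label{alg:pursuit}
\end{algorithm}

\begin{theorem}[Uncapped Instances]\label{thm:exact}
The following hold for all $K$ and $\theta_1,\dots,\theta_K$.
\begin{itemize}
\item[(a)] If $0<\gamma<1$, then $P-\frac{1+\ln P}{1-\gamma}\le\bu\le P$, where $P=1+\frac1q\ln(S_\theta/K)$.
\item[(b)] If $\gamma=1$, then $\bu=\prod_j\alpha_j^{1/K}$.
\item[(c)] If $1<\gamma\le\infty$, then $\Gamma-\Delta\le\bu\le\Gamma$, where
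\[
\Gamma=1+\frac1\eps\sum_j\ln\Big(1+\frac{1-\theta_j^{-\eps}}{S_\theta}\Big),\qquad \Delta=\frac{3K\gamma}{(\gamma-1)^2}.
\]
For $\gamma=\infty$ we have $\Delta=0$, so $\bu=\Gamma$.
\item[(d)] If $0<\gamma\le1$ and all $\theta_j$ equal $\theta$, then $\bu=1+\ln\theta$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:exact}. The error in (a) does not depend on $K$ except through $\ln P$, and the error in (c) does not depend on the ranges. Since $\Gamma\ge K(L_1-\eps^{-1}\ln K)$, the theorem gives the leading term of $\bu$ for fixed $K$ and $\gamma$ as the ranges grow.

\begin{remark}[Comparison]\label{rem:compare}
Suppose all $\theta_j$ equal $\theta$. The program in \cite[Theorem 7]{ZNST} is then solved by equal $\beta_j$. Indeed, its objective at $v=(1,\dots,1)$ is at least the harmonic mean of the $\beta_j$, which its constraint bounds from below. Its value is $\Gamma$ for $\gamma>1$. For $\gamma<1$ its value is
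\[
\frac{K\theta^q}{K-1+\theta^q}+\frac Kq\ln\frac{K-1+\theta^q}{K}=(1+o(1))K\ln\theta\qquad(\theta\to\infty).
\]
\end{remark}

\subsection{Tight Guarantees for All Parameters}
The errors in Theorem~\ref{thm:exact} blow up as $\gamma\to1$. To describe this transition, let $\gamma\neq1$ be finite and let $\omega_j$ be weights proportional to $\max\{1,\theta_j^q\}$ with sum $1$. Define $W$, $D$ and $G$ by
\begin{equation}\label{eq:W}
\eps W(1+D)=1,\qquad D=\sum\nolimits_j\omega_j\ln^+(W/\alpha_j),\qquad G=We^{-D}=\prod\nolimits_j\min\{\alpha_j,W\}^{\omega_j}.
\end{equation}
The solution is unique because $D$ is continuous and nondecreasing in $W$. Over a range of $W$ positions the shares $\pi_j$ hardly change, so the problem resembles weighted Nash welfare there.

For $\gamma<1$ put $\tau_0=\sum_j\big(1+\ln^+\frac1{q\alpha_j}\big)$. For $\gamma>1$, $b\ge1/\eps$ and $\tau>0$ put
\begin{gather*}
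c_j=\min\{\alpha_j,1/\eps\},\qquad \kappa_j(b)=\min\{1/\eps,\,1+\ln(b/c_j)\},\qquad \tau(b)=\sum\nolimits_j\theta_j^{-\eps}\kappa_j(b),\\
\ell_j(\tau)=\min\Big\{\alpha_j,\frac{1+\ln^+(1/\tau)}{\eps}\Big\},\qquad J(\tau)=\frac{\sum_j\ell_j(\tau)}{\max\{1,\tau\}} .
\end{gather*}

\begin{theorem}[Tight Guarantee]\label{thm:const}
For all $K$, $\theta_1,\dots,\theta_K$ and $\gamma\in(0,1)\cup(1,\infty)$, we have $\bu\asymp\Phi$, where
\[
\Phi=\begin{cases}
G & D\ge2,\\
1+\frac1q\big(1+\ln^+(S_\theta/\tau_0)\big) & D<2,\ \gamma<1,\\
\inf_{b\ge1/\eps}\{b+J(\tau(b))\} & D<2,\ \gamma>1.
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{cor:simple}
For $0<\gamma\le1/2$ we have $\bu\asymp P$. For $\gamma>1$ we have $\eps^2\Gamma\lesssim\bu\le\Gamma$. In particular, $\bu\asymp\Gamma$ for $\gamma\ge2$.
\end{corollary}

Both are proved in Appendix~\ref{app:const}. The simpler expression $\Gamma$ is not tight near $\gamma=1$. Take $\gamma>1$ with $\eps\le1/2$, all $\theta_j=\theta=e^{1/\eps^2}$, and $K=\lceil\theta^\eps\rceil$. Then $D=0$, and the choice $b=\theta^\eps$ gives $\Phi\lesssim\theta^\eps$, whereas $\Gamma\gtrsim\theta^\eps/\eps$.

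\subsection{Rate Limits and Absent Classes}
\begin{theorem}[All Instances]\label{thm:rate}
For all $K$ and $\theta_1,\dots,\theta_K$:
\begin{itemize}
\item[(a)] If $1\le\gamma\le\infty$, then $\bg\asymp\bu$.
\item[(b)] If $0<\gamma<1$, then
\[
\bg\asymp\Psi:=\alpha_K+\gamma\sum_{k=1}^K\frac1k\min\Big\{\alpha_{K+1-k},\frac1{1-\gamma}\Big\}.
\]
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:rate}. Part (b) shows that restricting to uncapped instances loses generality. If all $\theta_j=1$, then $\bu=1$ but $\bg\asymp1+\gamma\ln K$.

\section{Efficiency-Fairness Trade-off}\label{sec:pareto}
As in the analysis of \cite{ZNST}, all rate limits in this section equal $1$, and efficiency is required even if some classes are absent. Splitting the budget between a fair algorithm and an efficient one loses only a factor $2$ in each guarantee. The question is therefore about leading constants.

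For $\lambda\ge0$, let $\mathcal B(\lambda)$ be the infimum budget of a fair algorithm that also guarantees $\sum_jU_j\ge\lambda\max_jv_j$. By rescaling, $\alpha$-competitiveness and $(\gamma,\beta)$-fairness are compatible if $\beta>\mathcal B(\beta/\alpha)$ and incompatible if $\beta<\mathcal B(\beta/\alpha)$. Thus $\mathcal B$ determines the Pareto frontier. For $\gamma>1$ define
\[
u_j(v)=\frac{v^{-\eps}}{v^{-\eps}+S_\theta-\theta_j^{-\eps}},\qquad 
\Gamma(\lambda)=\Gamma+\int_0^{\alpha_K}\big(\lambda-u_K(v_K(\xi))\big)^+d\xi .
\]

\begin{theorem}[Pareto Frontier]\label{thm:pareto}
For all $K\ge2$, $\theta_1,\dots,\theta_K$ and $\lambda\ge0$:
\begin{itemize}
\item[(a)] If $1<\gamma\le\infty$, then $\Gamma(\lambda)-\Delta\le\mathcal B(\lambda)\le\Gamma(\lambda)$. In particular, $\mathcal B(\lambda)=\Gamma(\lambda)$ for $\gamma=\infty$.
\item[(b)] If $\gamma=1$, then $\big(1-\frac{2+2\ln\alpha_K}{\alpha_K}\big)N(\lambda)\le\mathcal B(\lambda)\le N(\lambda)$, where
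\[
N(\lambda)=\min\Big\{\sum\nolimits_j\alpha_jy_j:\ y>0,\ \prod\nolimits_jy_j\ge K^{-K},\ y_K\ge\lambda\Big\}.
\]
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:pareto}. The relative gap in (a) vanishes as $\theta_1\to\infty$ for fixed $K$ and $\gamma$. The gap in (b) vanishes as $\theta_K\to\infty$, uniformly in $K$. By the AM-GM inequality, $N(\lambda)=\prod_j\alpha_j^{1/K}$ for $\lambda\le\prod_j\alpha_j^{1/K}/(K\alpha_K)$. For larger $\lambda$,
\[
N(\lambda)=\lambda\alpha_K+(K-1)\Big(\frac{\alpha_1\cdots\alpha_{K-1}}{K^K\lambda}\Big)^{1/(K-1)} .
\]
The algorithm for (b) uses the nested pools $\{i,\dots,K\}$ in place of a single global threshold. This lets the resource spent on efficiency count fully towards Nash welfare, whichever class receives it.

\section{Conclusions and Future Work}
We determined the optimal $(\gamma,\beta)$-fairness guarantee of \Mc{} up to an absolute constant for all parameters. On uncapped instances we found it exactly in several central cases and described the frontier for $\gamma\ge1$. We have not determined the exact value of $\bu$ for $1<\gamma<\infty$, or for $\gamma<1$ with unequal ranges. Our frontier is exact only at $\gamma=\infty$, and it does not cover $\gamma<1$ or rate limits. These questions remain open, as does the case of several resources.

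\appendix
\section{Tools for the Proofs}
Write $y_j=U_j/v_j$. Fairness says that the power mean of order $p$ of the ratios $y_j/\pi_j$, with weights $\pi_j$, is at least $1$. It therefore holds if $y_j\ge\pi_j$ for all $j$. For $\gamma<1$ it also holds if $\sum_j\pi_j\ln(y_j/\pi_j)\ge0$.

\begin{lemma}\label{lem:holder}
If $M(U)\ge\OPT(v)$, then for all $a_1,\dots,a_K>0$,
\begin{equation}\label{eq:holder}
\sum\nolimits_ja_jy_j\ge\Big(\sum\nolimits_j\pi_ja_j^{-q}\Big)^{-1/q}.
\end{equation}
For $\gamma=1$ the right side is $\prod_ja_j^{1/K}$. For $\gamma>1$ some $a_j$ may be zero.
\end{lemma}
\begin{proof}
Let $A=\sum_ja_jy_j$. With valuations $v_j/a_j$, the shares $a_jy_j/A$ are feasible and give utilities $U_j/A$. Hence $A\ge M(U)/\OPT(v/a)\ge\OPT(v)/\OPT(v/a)$, which is \eqref{eq:holder}. Zero entries follow by continuity.
\end{proof}

Our hard instances are \emph{staircases}. Fix a fair algorithm with budget $b_0$ and any $b>b_0$, and put $\delta=\ln(b/b_0)$. The adversary starts each class at position $\xi_j=0$, possibly late, and raises $\xi_j$ continuously to at most $\alpha_j$. Whenever $\min\{\xi_j,L_j\}$ reaches a multiple $i\delta$ with $i\ge0$, an agent of class $j$ arrives with valuation $e^{i\delta}$ and rate limit $1$. In lower-bound proofs we set $v_j=v_j(\xi_j)$ and $y_j=e^\delta U_j/v_j$, and we compute $X_j$, $S$ and $\pi_j$ from these $v_j$.

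\begin{lemma}\label{lem:stair}
On every staircase instance:
\begin{itemize}
\item[(i)] Inequality \eqref{eq:holder} holds whenever all classes have started. If $\gamma<1$ and fairness is required on all instances, it holds at all times for the classes that have started.
\item[(ii)] We have $\sum_j\int y_j\,d\xi_j\le b$, and $y_j$ is constant while class $j$ does not move.
\item[(iii)] A guarantee that total utility is at least $\lambda$ times the highest record implies $\sum_jv_jy_j\ge\lambda\max_jv_j$.
\end{itemize}
\end{lemma}
\begin{proof}
The input may stop at any moment, and the true record of class $j$ is at least $e^{-\delta}v_j$. This gives (i) and (iii). An amount $x$ sold at valuation $u$ contributes at most $e^\delta xu\int_{\ln u}^{\alpha_j}d\xi/v_j(\xi)=e^\delta x$ to the integral in (ii). An idle class sends no agents.
\end{proof}

Suppose the classes move with constant speeds $a_j$ during a time interval $t\in[0,1]$. Then (i) and (ii) give
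\begin{equation}\label{eq:path}
b\ge\int_0^1\Big(\sum\nolimits_j\pi_j(t)a_j^{-q}\Big)^{-1/q}dt ,
\end{equation}
and the contributions of consecutive intervals add up. For $V>0$ and $a_j=\min\{\alpha_j,V\}$, the \emph{bottom path of width $V$} is $\xi_j=ta_j$ and the \emph{top path of width $V$} is $\xi_j=\alpha_j-(1-t)a_j$. On the top path, $\ln v_j\ge L_j-(1-t)V$ for all $j$, and $\xi_j=t\alpha_j$ if $\alpha_j<V$.

\section{Proofs of Section~\ref{sec:fair}}
\subsection{Proof of Theorem~\ref{thm:exact}}\label{app:exact}
The potential in the next lemma is a differential form of Hardy's inequality \cite{HLP} with exponent $1/p$.

\begin{lemma}\label{lem:pursuit}
With $y_j=Z_j^{1/p}/v_j$ evaluated at the end, Algorithm~\ref{alg:pursuit} uses at most
\[
KU^0+\frac1q\Big(KU^0-\sum\nolimits_jy_j+\int_K^{S_\theta}\frac{du}{\max\{u,\tau\}}\Big).
\]
\end{lemma}
\begin{proof}
We may assume that each class first buys $U^0$ at valuation $1$ and that records then rise continuously, since this only increases the amount $C$ used. Let $n=1/p$, so that $n\gamma=1/q=n-1$ and $X_j^{n-1}=v_j$. While class $j$ rises, put $g=Z_j/X_j$ and $\sigma=\max\{S,\tau\}^{-p}$. Then $y_j=g^nX_j$ and $dZ_j=\gamma\sigma\,dX_j$, so
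\[
dC=\frac{d(Z_j^n)}{v_j}=(n-1)g^{n-1}\sigma\,dX_j,\qquad dy_j=dC-(n-1)g^n\,dX_j .
\]
By Young's inequality,
\[
dC+(n-1)\,dy_j=(n-1)\big(ng^{n-1}\sigma-(n-1)g^n\big)dX_j\le(n-1)\sigma^n\,dS .
\]
Integrating proves the lemma.
\end{proof}

\paragraph{Part (a), upper bound} Take $\tau=K$ and $U^0=1/K$. Then $\sum_jZ_j=S^\gamma$ at all times, so the algorithm is fair once all classes have appeared. Lemma~\ref{lem:holder}, applied to the utilities $Z_j^{1/p}$ with $a_j=1$, gives $\sum_jy_j\ge1$. By Lemma~\ref{lem:pursuit} the budget is at most $P$.

\paragraph{Part (a), lower bound} Let $V=P-1-(\ln P)/p$. The claimed bound equals $V-1/q$, so assume $V>0$. On the top path of width $V$,
\[
S\ge S_\theta e^{-qV(1-t)}=KP^{q/p}e^{qVt}.
\]
A class with $\alpha_j<V$ has $X_j\le e^{qVt}$ and $a_j\ge1$. Since $V\le P$ and $q/p-q=1$,
\[
\sum\nolimits_j\pi_j(V/a_j)^q\le1+V^qP^{-q/p}\le1+1/P .
\]
Now \eqref{eq:path} gives $b\ge V(1+1/P)^{-1/q}\ge V(1-\frac1{qP})\ge V-1/q$.

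\paragraph{Parts (b) and (d)} Apply \eqref{eq:path} to the path $\xi_j=t\alpha_j$. This gives $\bu\ge\prod_j\alpha_j^{1/K}$ for $\gamma=1$, and $\bu\ge1+\ln\theta$ for equal ranges. For $\gamma=1$, the targets $T_j(v)=v\prod_i\alpha_i^{1/K}/(K\alpha_j)$ give $\prod_jy_j=K^{-K}$. They are therefore fair, and by \eqref{eq:cost} they cost $\prod_j\alpha_j^{1/K}$. For $\gamma<1$ and equal ranges, $P=1+\ln\theta$.

\paragraph{Part (c)} This is the case $\lambda=0$ of Theorem~\ref{thm:pareto}(a), whose proof also applies to $K=1$. \qed

\subsection{Proofs of Theorem~\ref{thm:const} and Corollary~\ref{cor:simple}}\label{app:const}
If $\eps>1$, then $\gamma<1/2$, $D=0$, $\tau_0=K$ and $\Phi=P+1/q\asymp P$. For $\gamma\le1/2$, Theorem~\ref{thm:exact}(a) gives
\[
P\ge\bu\ge\max\{1,P-2-2\ln P\}\ge P/8.
\]
This settles the case $\eps>1$ and the first claim of the corollary. From now on $\eps\le1$, so $1\le W\le1/\eps$. Write $\bar X_j=\max\{1,\theta_j^q\}$ for the largest possible value of $X_j$.

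\paragraph{Step 1: $\bu\gtrsim G$} Use the path of width $W$, at the top if $\gamma<1$ and at the bottom if $\gamma>1$. Along it, $e^{-\eps W}\bar X_j\le X_j\le\bar X_j$. Hence $\pi_j\le e^{\eps W}\omega_j$ and
\[
\sum\nolimits_j\pi_j\ln(W/a_j)\le e^{\eps W}D\le D+2\eps WD\le D+2 .
\]
If $\gamma>1$, the integrand in \eqref{eq:path} is at least the weighted geometric mean of the $a_j$, hence at least $e^{-2}G$.

If $\gamma<1$, we use Hoeffding's lemma \cite{Hoef}: $\mathbb Ee^{qY}\le\exp(q\mathbb EY+q^2c^2/8)$ for any random variable $Y\in[0,c]$. Apply it to $\ln(W/a_j)$ with $j$ drawn from $\pi$ and $c=\ln(1/q)$. Since $q\ln^2(1/q)\le1$, the integrand is at least $e^{-3}G$. In particular,
\begin{equation}\label{eq:far}
D<2\quad\Longrightarrow\quad\bu\gtrsim1/\eps .
\end{equation}

\paragraph{Step 2: $\bu\lesssim G$ if $D\ge2$} Since $G\ge1$, we have $W\ge e^D\ge e^2$. So $\eps\le1/(3W)<1/22$ and $|p|=\gamma\eps\le1.05\,\eps$. Let $\varphi(z)=(1+pz)_+^{1/p}$, which is nondecreasing. If $|z|\le1+\ln W$, then $|p|z^2\le1/2$ and $|pz|\le1/2$, so
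\begin{equation}\label{eq:phi}
\varphi(z)\le e^{z+|p|z^2}\le2e^z .
\end{equation}
Put $\tau=\sum_j\bar X_j$ and $d_j=\bar X_j\big(1+\ln(G/\min\{\alpha_j,W\})\big)$, so that $\sum_jd_j=\tau$. Use the nondecreasing targets
\[
T_j(v)=\tau^{-1}(\gamma X+pd_j)_+^{1/p},\qquad X=v^q .
\]
Then $T_j(v)/v=(X/\tau)\varphi(z)\le\omega_j\varphi(z)$ with $z=d_j/X-1$. The bounds on $z$ below show that $1+pz>0$ when $p<0$, so the targets are finite. They are fair because $S^\gamma/p$ is concave in $S$:
\[
\frac1p\sum\nolimits_jT_j(v_j)^p\ge\frac{\tau^{-p}(\gamma S+p\tau)}p\ge\frac{S^\gamma}p .
\]
It remains to show that class $j$ costs $O(\omega_jG)$.

Suppose $\alpha_j\le W$. Then $1\le\bar X_j/X\le1+2\eps\alpha_j$. Using $\alpha_j(1+\ln(G/\alpha_j))\le G$ we get
\[
z\le\ln(G/\alpha_j)+2\eps G\le1+\ln(G/\alpha_j).
\]
By \eqref{eq:cost} and \eqref{eq:phi}, the cost is at most $2e\,\omega_jG$.

Suppose $\alpha_j>W$. Then $d_j=-(D-1)\bar X_j$. Write $\bar X_j/X=e^{\eps u}$, where $u\ge0$ is the distance of $\ln v$ from one end of $[0,L_j]$. Since $(D-1)\eps\ge1/(3W)$, we have $z\le-D-u/(3W)$. The cost is therefore at most
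\[
\omega_j\Big(\varphi(-D)+3W\int_{-\infty}^{-D}\varphi(z)\,dz\Big)=\omega_j\varphi(-D)\Big(1+3W\frac{1-pD}{1+p}\Big)\lesssim\omega_jG ,
\]
where we used \eqref{eq:phi} and $D\le\ln W$.

\paragraph{Step 3: upper bound for $1/2\le\gamma<1$} Let $d_j=\ln^+\frac1{q\alpha_j}$, so that $\tau_0=K+\sum_jd_j$. Run Algorithm~\ref{alg:pursuit} with $\tau=\tau_0$ and $U^0=\gamma^{1/p}/\tau_0$, and multiply its allocations by $\gamma^{-1/p}\le4$. In addition, give each class with $d_j>0$ the target $T_j(v)=e^{1+d_j}v/\tau_0$. Each such target costs $e/(q\tau_0)$, and $\tau_0\ge K$. With Lemma~\ref{lem:pursuit}, the total budget is $O\big(\frac1q(1+\ln^+(S_\theta/\tau_0))\big)$.

If $S\ge\tau_0$, then $\sum_jZ_j=S^\gamma-p\tau_0^\gamma\ge\gamma S^\gamma$, so the scaled algorithm is fair by itself. If $S<\tau_0$, it gives $y_j=X_j/\tau_0$. Classes with $d_j>0$ have $1\le X_j\le e$. With the additional targets, every class thus has $y_j\ge(X_j/\tau_0)e^{d_j/X_j}$, and
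\[
\sum\nolimits_j\pi_j\ln\frac{y_j}{\pi_j}\ge\Big(\ln\frac S{\tau_0}+\frac{\tau_0}S\Big)-\frac KS\ge1-1=0 .
\]

\paragraph{Step 4: lower bound for $1/2\le\gamma<1$} By \eqref{eq:far}, it suffices to prove $\bu\gtrsim H/q$ when $H:=\frac12\ln(S_\theta/\tau_0)\ge1$. On the top path of width $V=H/q$ we have $S\ge S_\theta e^{-H}=\tau_0e^H$.

Consider a class with $u:=q\alpha_j<H$, and put $u'=\max\{u,1\}$ and $z=H-u'\ge0$. Then $\pi_j\le e^{-z}/\tau_0$. Also $H/u'\le1+z$ and $u'/u=e^{d_j}\le1/q$. Using $q^{-q}\le3/2$,
\[
\pi_j\big((H/u)^q-1\big)\le q\pi_j(H/u)^q\ln(H/u)\le\frac{3q}{2\tau_0}e^{-z}(1+z)(z+d_j)\le\frac{3q}{2\tau_0}(1+d_j).
\]
Summing gives $\sum_j\pi_j(V/a_j)^q\le1+3q/2$. By \eqref{eq:path}, $b\ge e^{-3/2}V$.

\paragraph{Step 5: upper bound for $\gamma>1$} Let $s=\gamma-1=\gamma\eps$. The function $J(\tau)$ is nonincreasing and $\tau J(\tau)$ is nondecreasing. Moreover,
\begin{equation}\label{eq:J}
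\sum\nolimits_j\int_0^{\alpha_j}\min\{1,X_j/\tau\}\,d\xi\le2J(\tau).
\end{equation}
Indeed, the integrand is at most $1/\max\{1,\tau\}$, and its integral over $[0,L_j]$ is at most $(1+\ln^+(1/\tau))/(\eps\max\{1,\tau\})$.

Fix $b\ge1/\eps$. Put $d_j=\theta_j^{-\eps}\kappa_j(b)/2$ and $\tau=\sum_jd_j=\tau(b)/2$. Define increasing targets by
\[
T_j(v)^{-s}=X\max\{X,\tau\}^s-\eps\tau^sd_j,\qquad X=v^{-\eps}.
\]
The right side is positive because $\eps d_j\le X/2$. The targets are fair, since
\[
\sum\nolimits_jT_j(v_j)^{-s}\le S\max\{S,\tau\}^s-\eps\tau^\gamma\le S^\gamma .
\]
For $S<\tau$ the last step follows from Young's inequality $S\tau^s\le S^\gamma/\gamma+\eps\tau^\gamma$. Next,
\[
T_j(v)/v\le\min\{1,X/\tau\}(1-\eps d_j/X)^{-1/s}\le\min\{1,X/\tau\}\,e^{2d_j/X}.
\]
Where $X\ge2d_j$, the exponential is at most $e$. Elsewhere it is at most $e^{\kappa_j(b)}\le eb/c_j$, and
\[
\int_{\{X<2d_j\}}X\,d\xi\le2d_j\min\{\alpha_j,1+1/\eps\}\le4d_jc_j.
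\]
By \eqref{eq:cost} and \eqref{eq:J}, the budget is at most $2eJ(\tau)+4eb\le4e\big(J(\tau(b))+b\big)$.

\paragraph{Step 6: lower bound for $\gamma>1$} Let $b=\max\{2\bu,1/\eps\}$. We prove
\begin{equation}\label{eq:Jlow}
J(\tau(b))\lesssim b ,
\end{equation}
which together with \eqref{eq:far} completes the theorem. Put $\tau=24\tau(b)$, $k=\lceil\tau\rceil$ and $\ell_j=\ell_j(\tau)$. On the main instance, all classes rise at unit speed and class $j$ stops at $\ell_j/2$. We claim that at every moment, any set $F$ of $k$ classes that are still moving has $\sum_{j\in F}y_j\ge1/4$.

Each moving class has $X_j\ge\min\{1,\tau\}/2$, so $\sum_{j\in F}X_j\ge12\tau(b)$. Consider another continuation, in which $F$ stays still. Every other class first moves to $\alpha_j-c_j/2\ge\ell_j/2$, and then moves to $\alpha_j$ at constant speed in unit time. By Lemma~\ref{lem:stair}(ii), at some moment of this last stage $\sum_{j\notin F}c_jy_j\le2b$. At that moment $X_j\le2\theta_j^{-\eps}$ for $j\notin F$.

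Take $a_j=1$ on $F$ and $a_j=c_j/(8b)$ elsewhere. For $j\notin F$ we have $1-a_j^\eps\le\min\{1,\eps\ln(1/a_j)\}\le3\eps\kappa_j(b)$. Hence
\[
\sum\nolimits_j\pi_j(1-a_j^\eps)\le\frac{6\eps\tau(b)}{12\tau(b)}=\frac\eps2 .
\]
Now \eqref{eq:holder} gives $\sum_{j\in F}y_j+\frac14\ge(1-\eps/2)^{1/\eps}\ge\frac12$. The values $y_j$ for $j\in F$ did not change during the continuation, so the claim follows.

Let $m(\xi)$ be the number of moving classes at time $\xi$ of the main instance. The claim gives $b\ge\frac14\int\lfloor m(\xi)/k\rfloor\,d\xi$. If $\tau\le1$, this is $b\ge J(\tau)/8$. If $\tau>1$, then $k\le2\tau$ and the instance lasts at most $1/(2\eps)$, so $b\ge J(\tau)/16-1/(8\eps)$. In both cases $J(\tau)\le18b$. Since $J(\tau(b))\le24J(\tau)$, we obtain \eqref{eq:Jlow}.

\paragraph{The corollary for $\gamma>1$} The case $\gamma=\infty$ is Theorem~\ref{thm:exact}(c). Otherwise, note that $u_j(v_j)\le\min\{1,X_j/S_\theta\}$, so \eqref{eq:Gamma} below and \eqref{eq:J} give $\Gamma\le2J(S_\theta)$. Since $\tau(b)\le S_\theta/\eps$, we have $J(S_\theta)\le J(\tau(b))/\eps$. As \eqref{eq:Jlow} holds for every $D$, it gives $\Gamma\lesssim b/\eps\lesssim\bu/\eps^2$. \qed

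\subsection{Proof of Theorem~\ref{thm:rate}}\label{app:rate}
\paragraph{Part (a)} For $\gamma\ge1$, the upper bounds in Theorems~\ref{thm:exact} and~\ref{thm:const} use one positive target $T_j$ per class. It suffices to turn fair targets of total cost $b$ into a $(\gamma,8b)$-fair algorithm for all instances.

Let $\psi_j(v)=\frac1b\big(T_j(1)+\int_1^vdT_j(u)/u\big)$. Serve each request of class $j$ and valuation $v$, up to its rate limit, while the class has received less than $\psi_j(v)$. The resulting allocation $\mathbf x$ is feasible by \eqref{eq:cost}. Fix a feasible $\mathbf w$ with class shares $w_j$ and positive utilities $Y_j=U_j(\mathbf w)$. Let $Q=\{j:Y_j\le2U_j(\mathbf x)\}$.

A class $j\notin Q$ was not fully served, so it received at least $\psi_j(1)$. Let $v_j$ be the largest $v$ for which $\psi_j(v)$ is at most its final share. For each $v\le v_j$, the increment $d\psi_j(v)$ was sold at valuation at least $v$, so $U_j(\mathbf x)\ge T_j(v_j)/b$. All requests with valuation above $v_j$ were fully served, so $Y_j\le U_j(\mathbf x)+v_jw_j$. Hence $v_jw_j\ge Y_j/2$.

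Put $w'_j=w_j$ for $j\notin Q$. For $j\in Q$ put $v_j=\theta_j$ and $w'_j=w_j+T_j(\theta_j)/(b\theta_j)$. By \eqref{eq:cost}, $\sum_jw_j'\le2$. Write $T_j=T_j(v_j)$ and $A_j=v_jw'_j$. Fairness of the targets gives $M(2T)\ge M(A)$. For $\gamma=\infty$ this finishes the proof, since $A_j\ge Y_j/2$ for all $j$.

For finite $\gamma$, let $f(u)=u^p/p$, or $f(u)=\ln u$ if $\gamma=1$. The function $f(2bu)-f(u)$ is nonincreasing. For $j\in Q$ we have $A_j\ge\max\{Y_j,T_j/b\}$, so
\[
f(2T_j)-f(A_j)\le f(2bA_j)-f(A_j)\le f(2bY_j)-f(Y_j).
\]
Combining this with $\sum_jf(2T_j)\ge\sum_jf(A_j)$ yields
\[
\sum_jf(4bU_j(\mathbf x))\ge\sum_{j\notin Q}f(2T_j)+\sum_{j\in Q}f(2bY_j)\ge\sum_{j\notin Q}f(A_j)+\sum_{j\in Q}f(Y_j)\ge\sum_jf(Y_j/2).
\]
This is $(\gamma,8b)$-fairness.

\paragraph{Part (b), algorithm} Let $h_j=\min\{\alpha_j,1/p\}\ge1$, and let $h_{(k)}=h_{K+1-k}$ be these numbers in decreasing order. We use the standard device of running one copy of an algorithm for each guess of the optimum. Put $\tau_i=2^{i/\gamma}$ for $i=0,\dots,I$, where $I$ is the least index with $\tau_I>S_\theta$. Then $I+1\le2+\gamma\log_2S_\theta\lesssim\Psi$.

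Each copy sees the whole input and keeps its own utilities $\hat U_j$. In copy $i$, the \emph{load} of class $j$ is $\chi_j=\min\{\tau_i\hat U_j,(\tau_i\hat U_j)^p\}$. The copy serves a request of class $j$ and valuation $v$, up to its rate limit, while $\tau_i\hat U_j<v^{1/\gamma}$ and the total load is below $\tau_i$. Since $\chi_j\le\theta_j^q$, copy $I$ never reaches its load limit. Let $U_j$ be the utility summed over all copies.

\paragraph{Part (b), fairness} Let $i$ be the first copy that does not reach its load limit, and fix a feasible $\mathbf w$. If $i=0$, then $\hat U_j<1$ for all $j$ and every request is fully served, so $U_j\ge U_j(\mathbf w)$. Otherwise, copy $i-1$ shows that $\sum_jU_j^p\ge\tau_{i-1}^\gamma=\tau_i^\gamma/2$. Copy $i$ fully serves all requests with valuation above $(\tau_i\hat U_j)^\gamma$, so
\[
U_j(\mathbf w)\le U_j+\tau_i^\gamma U_j^\gamma w_j .
\]
Discard the classes with $U_j=0$, since they also have $U_j(\mathbf w)=0$. Then
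\[
\sum\nolimits_jU_j^p\,\frac{U_j(\mathbf w)}{U_j}\le\sum\nolimits_jU_j^p+\tau_i^\gamma\le3\sum\nolimits_jU_j^p.
\]
By Jensen's inequality, $M(U(\mathbf w))\le3M(U)$.

\paragraph{Part (b), budget} On class $j$, copy $i$ uses at most
\[
\frac1{\tau_i}\int_0^{\tau_i\hat U_j}\frac{du}{\max\{1,u^\gamma\}}\le\frac{\chi_j+(\chi_j-1)^+/p}{\tau_i}\le\frac{\chi_j}{\tau_i}\Big(1+\min\Big\{\frac1p,\frac{L_j}\gamma\Big\}\Big)\le\frac{3h_j\chi_j}{\tau_i}.
\]
If $\gamma\le1/2$, then $h_j\le2$ and each copy uses at most $6$, so the total is $O(\Psi)$.

If $\gamma>1/2$, lay intervals of lengths $\theta_K^q,\dots,\theta_1^q$ consecutively on $[0,S_\theta]$. Let $h(u)=h_j$ on the interval of class $j$, and $h(u)=0$ for $u>S_\theta$. This function is nonincreasing, so the copies together use at most
\[
\sum_i\frac3{\tau_i}\int_0^{\tau_i}h(u)\,du\le6\int_0^{S_\theta}\frac{h(u)}{\max\{1,u\}}\,du .
\]
If $m\ge1$ classes have $\alpha_j>1/p$, they contribute at most $\frac1p(1+\ln(m\theta_K^q))\lesssim\Psi$ to the integral. For $k>m$, the $k$th interval has length at most $e^{q/p}\le e^2$ and starts no earlier than $k-1$. It contributes $O(h_{(k)}/k)$. The total is again $O(\Psi)$.

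Finally, divide the combined allocation by the larger of this budget bound and $I+1$. The result respects the unit budget and all rate limits, and it is $(\gamma,O(\Psi))$-fair.

\paragraph{Part (b), lower bound} A staircase of class $K$ alone has $y_K\ge1$ throughout, so $\bg\ge\alpha_K$.

For $\gamma\le1/2$, send one agent of valuation $1$ from each class in turn. A fair algorithm gives them amounts $x_k$ with $\sum_{j\le k}x_j^p\ge k^\gamma$ for all $k$. The numbers $e_k=k^\gamma-(k-1)^\gamma\ge\gamma k^{-p}$ are decreasing. With $n=1/p$, convexity and summation by parts give
\[
\sum_kx_k\ge\sum_ke_k^n+n\sum_ke_k^{n-1}(x_k^p-e_k)\ge\sum_ke_k^n\ge\gamma^n\sum_k\frac1k .
\]
Since $\gamma^n=\gamma(1+q)^{-1/q}\ge\gamma/e$ and $h_j\le2$, this proves $\bg\gtrsim\Psi$.

For $\gamma>1/2$, rank the classes by decreasing range and run one phase for each power of two $k\le K$. In phase $k$ the first $k$ classes have started, and the class of rank $j$ moves by $a_j=h_{(k)}\sqrt{j/k}/4$. Over all phases it moves at most $h_{(j)}$, so the instance is valid. Moreover $1\le X_j\le e^2$, so $\pi_j\le e^2/k$. As $q\le1$, the integrand in \eqref{eq:path} is at least $(\sum_j\pi_j/a_j)^{-1}\ge h_{(k)}/(8e^2)$. The sum of $h_{(k)}$ over powers of two is at least $\sum_{k=1}^Kh_{(k)}/k$, which completes the proof. \qed

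\section{Proofs of Section~\ref{sec:pareto}}\label{app:pareto}
\subsection{Proof of Theorem~\ref{thm:pareto}(a)}
\paragraph{Upper bound} Give class $j$ the increasing target $vu_j(v)$. These targets are fair because $u_j(v_j)\ge\pi_j$. Direct integration shows that they cost
\begin{equation}\label{eq:Gamma}
\sum\nolimits_j\int_0^{\alpha_j}u_j(v_j(\xi))\,d\xi=\Gamma .
\end{equation}
In addition, give the pool of all classes the target $v(\lambda-u_K(v))^+$. It is nondecreasing because $u_K$ is nonincreasing, and it costs $\Gamma(\lambda)-\Gamma$. Suppose class $j$ holds the highest record $v$. Since $u_j(v)\ge u_K(v)$, its own rule and the pooled rule together produce utility at least $\lambda v$.

\paragraph{Lower bound} Let the classes climb their full staircases one after another, beginning with class $K$. At any moment of the climb of class $j$, the adversary could instead stop that class and move all others to their final positions. Applying \eqref{eq:holder} to that continuation, with $a$ the $j$th unit vector, gives $y_j\ge u_j(v_j)^{1/\eps}$. While class $K$ climbs it is alone, so Lemma~\ref{lem:stair}(iii) also gives $y_K\ge\lambda$. By Lemma~\ref{lem:stair}(ii),
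\[
b\ge\Gamma(\lambda)-\sum\nolimits_j\int_0^{\alpha_j}\big(u_j-u_j^{1/\eps}\big)\,d\xi .
\]
For $\gamma=\infty$ the integrals vanish. Otherwise let $s=\gamma-1$. Then $1/\eps=1+1/s$, so $u-u^{1/\eps}\le\frac us\ln\frac1u$. On $[0,L_j]$ we have $du_j=-\eps u_j(1-u_j)\,d\xi$, and on $[L_j,\alpha_j]$ the value $u_j$ is constant. Each integral is thus at most
\[
\frac1{s\eps}\int_0^1\frac{\ln(1/u)}{1-u}\,du+\frac1{es}\le\frac3{s\eps}=\frac\Delta K .\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{thm:pareto}(b)}
\paragraph{Upper bound} Let $y^*$ attain $N(\lambda)$. By the AM-GM inequality, $\alpha_jy_j^*$ is the same for all $j<K$, so $y_1^*\ge\dots\ge y^*_{K-1}$. Let $m$ be the least index with $y^*_m<y^*_K$, or $m=K$ if there is none. Define the nonincreasing sequence
\[
z_{m-1}=y_K^*,\qquad z_j=y_j^*\quad(m\le j<K),\qquad z_K=0 .
\]
Give each class $j<K$ the target $y_j^*v$. For $i=m,\dots,K$, give the pool $\{i,\dots,K\}$ the target $(z_{i-1}-z_i)v$. The total cost is $\sum_{j<K}\alpha_jy_j^*+\alpha_Ky_K^*=N(\lambda)$.

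Suppose class $j$ holds the highest record $v$. If $j<m$, its own rule produces $y_j^*v\ge\lambda v$. If $j\ge m$, its own rule and the pools containing it produce $z_jv+\sum_{i=m}^j(z_{i-1}-z_i)v=y_K^*v\ge\lambda v$. So the efficiency requirement holds.

For fairness, assume that all classes appear and let $y_j=U_j/v_j$. The rule of pool $l$ contributes at least $z_{l-1}-z_l$ to $\sum_{j\ge l}y_j$, because each $v_j$ is at most the record of the pool. Hence, for $i\ge m$,
\[
\sum\nolimits_{j\ge i}y_j\ge\sum\nolimits_{j\ge i}z_j+\sum\nolimits_{l\ge i}(z_{l-1}-z_l)=z_{i-1}+\dots+z_{K-1}.
\]
Take any $k$-element set $F\subseteq\{m,\dots,K\}$, and let $\{i,\dots,K\}$ be its longest final segment, with $i=K+1$ if $K\notin F$. The other elements $j$ of $F$ are at most $i-2$ and satisfy $y_j\ge z_j$. Therefore $\sum_{j\in F}y_j\ge z_{K-k}+\dots+z_{K-1}$.

Now sort $(y_m,\dots,y_K)$ and $(z_{m-1},\dots,z_{K-1})$ increasingly into $(A_l)$ and $(B_l)$. We have shown that all partial sums of $A_l-B_l$ are nonnegative. Since $1/A_l$ is nonincreasing, summation by parts gives
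\[
\sum\nolimits_l\ln(A_l/B_l)\ge\sum\nolimits_l(A_l-B_l)/A_l\ge0.
\]
Also $y_j\ge y_j^*$ for $j<m$. Thus $\prod_jy_j\ge\prod_jy_j^*\ge K^{-K}$, which is fairness for $\gamma=1$.

\paragraph{Lower bound} Let $\mu=1+2\ln\alpha_K$. We may assume $\mu<\alpha_K$, since the bound is otherwise trivial. Put $a_j=\min\{\alpha_j,\alpha_K-\mu\}\ge(1-\mu/\alpha_K)\alpha_j$. Use the path $\xi_j=ta_j$ for $j<K$ and $\xi_K=\mu+ta_K$, and let $\bar y_j=\int_0^1y_j\,dt$. By Lemma~\ref{lem:stair}(ii), $\sum_ja_j\bar y_j\le b$.

Fairness gives $\prod_jy_j\ge K^{-K}$ at all times. The geometric mean is concave, so $\prod_j\bar y_j\ge K^{-K}$. Along the path, $v_j/v_K\le e^{1-\mu}=\alpha_K^{-2}$ for $j<K$. Lemma~\ref{lem:stair}(iii) therefore gives $\bar y_K+\alpha_K^{-2}\sum_{j<K}\bar y_j\ge\lambda$. Replacing $\bar y_K$ by the left side of this inequality produces a feasible point for $N(\lambda)$. Hence
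\[
N(\lambda)\le\Big(1+\frac1{\alpha_K}\Big)\sum\nolimits_j\alpha_j\bar y_j\le\frac{1+1/\alpha_K}{1-\mu/\alpha_K}\,b .
\]
It follows that $b\ge\big(1-(1+\mu)/\alpha_K\big)N(\lambda)$. \qed

\end{document}
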